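# A short proof of extended states for the Schrödinger operator on $\mathbb Z^d$ ($d\ge5$) with decaying Bernoulli potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lattice Schrödinger operator with Bernoulli potential $\kappa|x|^{-\alpha}\omega_x$ and the deterministic renormalization of Liu, Shi and Zhang. For $d\ge5$, $\frac14<\alpha\le\frac13$ and small $\kappa$, they proved a Green's function bound and the existence of an extended state with high probability. We give a short proof of both theorems, and remove the $\varepsilon$-loss from the first. The argument conjugates the operator by an approximate solution of third order and shows that the remaining potential is the divergence of a short-range vector field. Its only outside inputs are the decay of the free Green's function and hypercontractivity.

## 1. Introduction

The Anderson model [And58] describes an electron on $\mathbb Z^d$ in an i.i.d. random potential. Its localized phase has long been understood much better than its extended phase. For weak uniformly distributed disorder and $d\ge3$, absolutely continuous spectrum was announced only recently [OAI26].

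A classical way to approach delocalization is to damp the disorder by a factor $|x|^{-\alpha}$. In one dimension the spectral type changes at $\alpha=\frac12$ [DSS85, KLS98]. Bourgain [Bou03] discovered that for $d\ge5$ extended states survive below this threshold. After adding a deterministic correction to the potential, he constructed a bounded, non-decaying solution at zero energy for $\alpha>\frac13$. See [DK07] for a survey.

Liu, Shi and Zhang [LSZ25] reached $\alpha>\frac14$ with a correction of sixth order. Their proof expands the resolvent to eighth order and classifies all terms through order seven. It also uses a Khintchine inequality for admissible tuples, a fractional Gagliardo–Nirenberg inequality, and two rearrangements of the expansion. The purpose of this paper is to prove their theorems, for the same operator, without these steps.

### 1.1. Main results

We use the following notation.

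- For $x\in\mathbb Z^d$, put $|x|=\max\{1,|x_1|,\dots,|x_d|\}$. The point mass at $y$ is $\mathbf 1_y$.
- We write $\nabla_if(x)=f(x+e_i)-f(x)$ and $\nabla^*F(x)=\sum_i\big(F_i(x-e_i)-F_i(x)\big)$. Thus $-\Delta=\nabla^*\nabla$.
- Constants in $\lesssim$ and $O(\cdot)$ depend on $d$, $\alpha$ and the exponents displayed. They never depend on $\kappa$ or on lattice sites.

Let $G_0(x-y)$ be the Green's function of $-\Delta$, and put $\sigma=G_0(0)$. Let $g(x,y)=G_0(x-y)$ for $x\ne y$, and $g(x,x)=0$. Set
$$v_x=\kappa|x|^{-\alpha},\qquad \mu=\sum_y g(0,y)^3,\qquad \rho=\sigma^3-\mu,\qquad \eta=\sum_{y,z}g(0,y)^2g(y,z)^2g(z,0),$$
$$R_6(x)=v_x^2\Big[\sum_{y,z}g(x,y)\,v_y^2\,g(y,z)^3\,v_z^2\,g(z,x)-\mu\sum_y g(x,y)^2v_y^4\Big].$$
With $\omega_x$ independent uniform signs, the operator is
$$H=-\Delta+V,\qquad V=v\omega+U,\qquad U=\sigma v^2-\rho v^4+(4\eta-3\sigma^5+5\sigma^2\rho)v^6+R_6. \tag{1.1}$$
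This $V$ is the potential $V^{(6)}_\omega$ of [LSZ25, §4.2], with its constants written as lattice sums.

**Theorem 1.1.** *Let $d\ge5$, $\frac14<\alpha\le\frac13$ and $p>0$. There is $\kappa_0=\kappa_0(d,\alpha,p)>0$ such that for $0<\kappa\le\kappa_0$ the following holds on an event $\Omega$ with $\mathbb P(\Omega^c)\le\kappa^p$. The operator $H$ is nonnegative and injective on $\ell^2(\mathbb Z^d)$, and every $\mathbf 1_y$ lies in its range. The kernel $G(x,y)=(H^{-1}\mathbf 1_y)(x)$ satisfies*
$$|G(x,y)-G_0(x-y)|\lesssim\sqrt\kappa\,|x-y|^{2-d}\qquad(x,y\in\mathbb Z^d).$$
*In particular, $|G(x,y)|\lesssim|x-y|^{2-d}$.*

**Theorem 1.2.** *In the setting of Theorem 1.1, let $\delta=(4\alpha-1)/3$. For every $\omega\in\Omega$ there is $\zeta:\mathbb Z^d\to\mathbb R$ with*
$$H\zeta=0,\qquad |\zeta(x)-1|\lesssim\sqrt\kappa\,|x|^{-\delta}\qquad(x\in\mathbb Z^d).$$

**Remark 1.1.** These statements contain Theorems 1.1 and 1.2 of [LSZ25]. There the bound on $G$ is $|x-y|^{2-d+\varepsilon}$, and $\zeta=1+O(\sqrt\kappa)$ in $\ell^\infty$ holds with probability $1-O(\kappa^{p/2})$.

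### 1.2. Ideas of the proof

A potential is short range at zero energy if it decays faster than $|x|^{-2}$. Since $v^8$ is the first even power of $v$ that does so for all $\alpha>\frac14$, the Born series has to be carried to order eight. However, a potential $\nabla^*F$ is already short range if $F$ decays faster than $|x|^{-1}$. For this, $F=O(v^4)$ is enough. The proof has three steps.

- We construct an approximate solution $u=1+O(v)$ from three Born iterations. Conjugation by $u$ turns $H$ into a divergence form operator plus the potential $uHu$.
- We show that $uHu=\nabla^*F$ with $F=O(v^4)$ in $L^2(\mathbb P)$. Orders four and five take one short computation. For orders six and seven a general variance bound suffices. The precise form of $U$ is needed only for one expectation, which involves five pairings.
- Two deterministic Neumann series finish the proof. The first corrects $u$ to an exact solution $\zeta$. The second gives $G$ after conjugation by $\zeta$.

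Several ingredients come from earlier work. The renormalization is due to [Bou03, LSZ25], and we follow [LSZ25] in using hypercontractivity for the tail bounds. Denisov [Den04] wrote random decaying potentials on $\mathbb R^3$ as divergences, and summed a Born series in a class that controls gradients. We apply these two ideas to $uHu$ in place of $V$. For positive solutions with potentials of this kind, see also [JMV12].

The ground state transform is classical; see [KPP20] for graphs. Summing repeated visits to one site is the usual $T$-matrix device of scattering theory. Our use of the Efron–Stein inequality is familiar from stochastic homogenization [GO11]. The lattice sums in §2 are standard, and versions of them appear in [LSZ25]. We prove those that we need.

### 1.3. Structure of the paper

Section 2 collects the lattice sums. Section 3 gives a criterion for a random field to be a divergence, and §4 applies it to $uHu$. Theorem 1.2 is proved in §5, and Theorem 1.1 is deduced from it in §6. Appendix A computes the expectation mentioned above. Appendix B proves the lemmas of §2.

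## 2. Preliminaries: lattice sums

From now on $d\ge5$, $\frac14<\alpha\le\frac13$, and $\kappa\le1$ is small. We write $w_{xy}=\max\{v_x,v_y\}$.

The expansion $G_0(x)=c_d\|x\|_2^{2-d}+O(|x|^{-d})$ for $x\neq0$ [LL10, Theorem 4.3.1] gives
$$0<G_0(x)\lesssim|x|^{2-d},\qquad|\nabla_iG_0(x)|\lesssim|x|^{1-d},\qquad|\nabla_i\nabla_jG_0(x)|\lesssim|x|^{-d}. \tag{2.1}$$
Since $2d-4>d$, the kernel $g$ is square summable. Put $\nu=\sum_yg(0,y)^2$. The next three lemmas are proved in Appendix B.

**Lemma 2.1.** *If $0\le\theta\le\min\{\beta,\gamma\}$, then*
$$|x-y|^{-\beta}|y-z|^{-\gamma}\lesssim|x-z|^{-\theta}\big(|x-y|^{\theta-\beta-\gamma}+|y-z|^{\theta-\beta-\gamma}\big). \tag{2.2}$$
*If $\beta,\gamma<d<\beta+\gamma$, then*
$$\sum_y|x-y|^{-\beta}|y|^{-\gamma}\lesssim|x|^{d-\beta-\gamma}. \tag{2.3}$$

**Lemma 2.2.** *For $0\le k\le8$,*
$$\sum_y|x-y|^{-\beta}v_y^k\lesssim v_x^k\qquad(\beta>d), \tag{2.4}$$
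$$\sum_y|x-y|^{-\beta}\,w_{yz}^k\,|y-z|^{4-2d}\lesssim w_{xz}^k|x-z|^{-\beta}\qquad(0\le\beta\le2d-4), \tag{2.5}$$
$$\sum_y|x-y|^{-\beta}\,|v_y^k-v_x^k|\lesssim v_x^k|x|^{-\theta}\qquad(0\le\theta\le1,\ \beta>d+\theta). \tag{2.6}$$

**Lemma 2.3.** *Let $T(x,y,z)=g(x,y)^ig(y,z)^jg(z,x)^k$, where $(i,j,k)$ is a permutation of $(2,2,1)$ or of $(3,1,1)$. Then $[T]=\sum_{y,z}T(x,y,z)$ is finite, and*
$$\sum_{y,z}T\,v_y^2v_z^2=[T]\,v_x^4+O(v_x^4|x|^{-1/2}),\qquad\sum_{y,z}T\,(v_y^6+v_z^6)\lesssim v_x^6 .$$

By translation invariance and symmetry, $[T]$ depends neither on $x$ nor on the permutation. It equals $\eta$ for $(2,2,1)$. We denote it by $\tau$ for $(3,1,1)$. Lemma 2.3 and (2.6) give
$$R_6(x)=(\tau-\mu\nu)v_x^6+O(v_x^6|x|^{-1/2}). \tag{2.7}$$

## 3. A criterion for divergence form

Write $\|X\|=(\mathbb E|X|^2)^{1/2}$. A *polynomial of degree at most $N$* is an $L^2$ series $X=\sum_{|S|\le N}\hat X(S)\prod_{z\in S}\omega_z$. All random variables below are polynomials of degree at most $9$, so we do not track $N$. Series of random variables are understood in $L^2$.

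We use Bonami's inequality ([Bon70]; [OD14, Theorem 9.21]):
$$(\mathbb E|X|^\ell)^{1/\ell}\le(\ell-1)^{N/2}\|X\|\qquad(\ell\ge2). \tag{3.1}$$
It extends from finitely many variables to infinitely many by Fatou's lemma. Taking $\ell=4$ gives $\|XY\|\lesssim\|X\|\|Y\|$, which we use without comment.

For each site $z$, write $X=E_zX+\omega_z\partial_zX$, where $E_zX$ and $\partial_zX$ do not depend on $\omega_z$. The operators $E_z,\partial_z$ are commuting contractions of $L^2$, and
$$\partial_z(XY)=\partial_zX\,E_zY+E_zX\,\partial_zY. \tag{3.2}$$
We also need two orthogonality bounds:
$$\|X-\mathbb EX\|^2\le\sum_z\|\partial_zX\|^2, \tag{3.3}$$
$$\Big\|\sum_z\omega_zX_z\Big\|^2\lesssim\sum_z\|X_z\|^2\qquad\text{if each $X_z$ is independent of $\omega_z$.} \tag{3.4}$$
The first is the Efron–Stein inequality, which here is immediate from Parseval's identity. For the second, the coefficient of $S$ on the left is $\sum_{z\in S}\hat X_z(S\setminus\{z\})$. This sum has at most $N+1$ terms, so Cauchy–Schwarz and Parseval apply.

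A *field* is a family of polynomials $f(x)$, $x\in\mathbb Z^d$. We write $f\in\mathcal O_k$ if
$$\|f(x)\|\lesssim v_x^k,\qquad\|\partial_zf(x)\|\lesssim w_{xz}^k|x-z|^{2-d}.$$
These classes decrease in $k$. They contain the deterministic functions that are $O(v^k)$, and (3.2) gives $\mathcal O_j\mathcal O_k\subset\mathcal O_{j+k}$.

Call $f$ *negligible* if $f=\nabla^*F$ for a vector $F$ of fields with $\|F(x)\|\lesssim v_x^4$. We write $f\equiv f'$ if $f-f'$ is negligible.

**Lemma 3.1.** *A field $f$ is negligible in each of the following cases.*

*(a) $\|f(x)\|\lesssim v_x^4|x|^{-1}$. This includes the case $\|f(x)\|\lesssim v_x^8$.*

*(b) $f(x)=\sum_z\omega_zX_z(x)$, where $X_z(x)$ is independent of $\omega_z$ and $\|X_z(x)\|\lesssim w_{xz}^4|x-z|^{4-2d}$.*

*(c) $f\in\mathcal O_6$ and $\mathbb Ef=0$.*

*Proof.* Take $F(x)=\sum_y\nabla G_0(x-y)f(y)$. The estimates below apply to finite partial sums and bound them by convergent positive series. By dominated convergence, the series for $F$ therefore converges in $L^2$. Since $\nabla^*\nabla G_0=\mathbf 1_0$, we have $\nabla^*F=f$.

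In case (a), the triangle inequality and (2.3) give
$$\|F(x)\|\lesssim\kappa^4\sum_y|x-y|^{1-d}|y|^{-1-4\alpha}\lesssim v_x^4 .$$

In case (b) we use (3.4), and in case (c) we use (3.3). Both give
$$\|F(x)\|^2\lesssim\sum_z\Sigma(x,z)^2,\qquad\Sigma(x,z)=\sum_y|x-y|^{1-d}K(y,z).$$
In case (b), $K(y,z)=w_{yz}^4|y-z|^{4-2d}$. Then $\Sigma\lesssim w_{xz}^4|x-z|^{1-d}$ by (2.5), and $\sum_z\Sigma^2\lesssim v_x^8$ by (2.4).

In case (c), $K(y,z)=(v_y^6+v_z^6)|y-z|^{2-d}$. We apply (2.3) to the term with $v_z^6$. To the term with $v_y^6$ we apply (2.2) with $\theta=d-3+2\alpha$, and then (2.3). This gives
$$\begin{aligned}\Sigma(x,z)&\lesssim v_z^6|x-z|^{3-d}+|x-z|^{3-d-2\alpha}\sum_y\big(|x-y|^{2\alpha-d}+|y-z|^{2\alpha-d}\big)v_y^6\\&\lesssim v_z^6|x-z|^{3-d}+w_{xz}^4|x-z|^{3-d-2\alpha}.\end{aligned}$$
Now $2d-6+4\alpha>d$, because $d\ge5$ and $\alpha>\frac14$. So the square of the second term sums to $O(v_x^8)$ by (2.4). The square of the first is at most $v_z^{12}|x-z|^{4\alpha-d}$. It sums to $O(v_x^8)$ by (2.3), since $12\alpha<d$. ∎

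## 4. The third-order approximate solution

The main theorem of this section is the following.

**Theorem 4.1.** *There is a field $u$ such that $\|u(x)-1\|\lesssim v_x$ and $uHu$ is negligible.*

### 4.1. Scattering at one site

Put $D=(1+\sigma U)^2-\sigma^2v^2=1+\sigma^2v^2+O(v^4)$. Since $\omega_x^2=1$,
$$\frac V{1+\sigma V}=b-\xi,\qquad\xi=a\omega,\qquad a=-\frac vD,\qquad b=\frac{U+\sigma U^2-\sigma v^2}{D}. \tag{4.1}$$
The functions $a$ and $b$ are deterministic, and $\xi\in\mathcal O_1$. By (1.1) and (2.7), the numerator of $b$ is $\mu v^4+(4\eta-3\sigma^2\mu)v^6+R_6+O(v^8)$. Hence
$$a^2=v^2-2\sigma^2v^4+O(v^6),\qquad b=\mu v^4+(4\eta-4\sigma^2\mu)v^6+R_6+O(v^8). \tag{4.2}$$

### 4.2. Three iterations

Write $(gf)(x)=\sum_yg(x,y)f(y)$, and define
$$\psi_1=g\xi,\qquad\psi_2=g(\xi\psi_1),\qquad\psi_3=g(\xi\psi_2).$$
We also use the kernels
$$\Gamma(x,z)=\sum_yg(x,y)\xi_yg(y,z),\qquad L(x,z)=\sum_yg(x,y)a_y^2g(y,z)^2 .$$
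Because $g$ vanishes on the diagonal, $\psi_1(x)$ is independent of $\omega_x$, and $\Gamma(x,z)$ is independent of $\omega_x$ and $\omega_z$. By (2.5),
$$\|\Gamma(x,z)\|\lesssim w_{xz}|x-z|^{2-d},\qquad L(x,z)\lesssim w_{xz}^2|x-z|^{2-d}. \tag{4.3}$$

**Lemma 4.2.** *The series defining $\psi_j$ converge, and $\psi_j\in\mathcal O_j$ for $j=1,2,3$. Moreover,*
$$\partial_x\psi_3(x)=a_x\sum_y\xi_y\,g(x,y)\big[g(x,y)\psi_1(x)+\Gamma(x,y)\big]. \tag{4.4}$$

*Proof.* Whenever $g(\xi f)$ converges, (3.2) gives
$$\partial_z\,g(\xi f)(x)=a_zg(x,z)E_zf(z)+\sum_{y\ne z}g(x,y)\xi_y\,\partial_zf(y). \tag{4.5}$$
Suppose that $f\in\mathcal O_k$ with $k\le2$, and that each $f(y)$ is independent of $\omega_y$. We claim that $g(\xi f)\in\mathcal O_{k+1}$. By (3.4) and (2.4), the series converges and has norm $O(v_x^{k+1})$. The first term of (4.5) satisfies the required bound. By (3.4) and (2.5), the squared norm of the second is at most a constant times
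$$\sum_y|x-y|^{4-2d}w_{yz}^{2k+2}|y-z|^{4-2d}\lesssim w_{xz}^{2k+2}|x-z|^{4-2d}.$$
This proves the claim.

Taking $f=1$ and then $f=\psi_1$, we obtain $\psi_1\in\mathcal O_1$ and $\psi_2\in\mathcal O_2$. Formula (4.5) also gives
$$\partial_z\psi_2(y)=a_z\big[g(y,z)\psi_1(z)+\Gamma(y,z)\big]. \tag{4.6}$$
In particular, $\xi_y\psi_2(y)=\xi_yE_y\psi_2(y)+a_y^2\Gamma(y,y)$. The claim applies to $f(y)=E_y\psi_2(y)$. The other term contributes $\sum_zL(x,z)\xi_z$ to $\psi_3(x)$, and this field is in $\mathcal O_3$ by (4.3) and (2.4).

Finally, (4.4) is (4.5) with $f=\psi_2$ and $z=x$, combined with (4.6). ∎

### 4.3. Proof of Theorem 4.1

Set
$$\phi=1+\psi_1+\psi_2+\psi_3,\qquad q=\xi(1+\psi_1+\psi_2),\qquad u=1+G_0*q=\phi+\sigma q.$$
Then $\|u(x)-1\|\lesssim v_x$ and $-\Delta u=q$. By (4.1),
$$Hu=(1+\sigma V)q+V\phi=(1+\sigma V)r,\qquad r:=q+(b-\xi)\phi=b\phi-\xi\psi_3\in\mathcal O_4 .$$
Also $(1+\sigma V)u=\phi+\sigma Hu$. Therefore $uHu=\phi r+\sigma(1+\sigma V)r^2$. The last term is negligible by Lemma 3.1(a), so
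$$uHu\equiv\phi r=A+B,$$
where
$$A=b(1+2\psi_1)-\xi\psi_3(1+\psi_1),\qquad B=b(\phi^2-1-2\psi_1)-\xi\psi_3(\psi_2+\psi_3).$$
By Lemma 4.2, $B\in\mathcal O_6$. The field $A$ is treated in the next lemma. Put
$$m(x)=a_x^2\sum_yg(x,y)^3a_y^2 .$$

**Lemma 4.3.** $\xi\psi_3(1+\psi_1)\equiv m(1+2\psi_1)$.

*Proof.* We have $\xi_x\psi_3(x)=\xi_xE_x\psi_3(x)+a_x\partial_x\psi_3(x)$. The field $\xi_xE_x\psi_3(x)(1+\psi_1(x))$ is negligible by Lemma 3.1(b), where only the term $z=x$ occurs. By (4.4), what remains is $a_x^2\sum_y\xi_y\Theta_y(x)$, with
$$\Theta_y(x)=g(x,y)\big[g(x,y)\psi_1(x)+\Gamma(x,y)\big](1+\psi_1(x)),\qquad\|\Theta_y(x)\|\lesssim w_{xy}|x-y|^{4-2d}.$$

We split again, writing $\xi_y\Theta_y=\xi_yE_y\Theta_y+a_y\partial_y\Theta_y$. The field $a_x^2\sum_y\xi_yE_y\Theta_y(x)$ is negligible by Lemma 3.1(b). For the other part, abbreviate $g=g(x,y)$ and note that
$$\partial_y\psi_1(x)=a_yg,\qquad E_y\psi_1(x)=\psi_1(x)-g\xi_y,\qquad\partial_y\Gamma(x,y)=0 .$$
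By (3.2),
$$\partial_y\Theta_y(x)=a_y\big[g^3(1+2\psi_1(x))+g^2\Gamma(x,y)-2g^4\xi_y\big].$$
Summing over $y$, we find
$$a_x^2\sum_ya_y\partial_y\Theta_y(x)=m(x)(1+2\psi_1(x))+a_x^2\sum_z\xi_z\big[g(x,z)L(z,x)-2a_z^2g(x,z)^4\big].$$
The last bracket is deterministic, and by (4.3) it is $O(w_{xz}^2|x-z|^{4-2d})$. So the last sum is negligible by Lemma 3.1(b). ∎

The choice of $U$ makes the deterministic terms cancel. The following lemma is proved in Appendix A.

**Lemma 4.4.** *The function $e=b-m+\mathbb EB$ satisfies $|e(x)|\lesssim v_x^4|x|^{-1}$.*

By Lemma 4.3,
$$uHu\equiv(b-m)(1+2\psi_1)+B=e\,(1+2\psi_1)+\big(B-\mathbb EB-2\psi_1\mathbb EB\big).$$
The first term is negligible by Lemmas 4.4 and 3.1(a). The second has mean zero and lies in $\mathcal O_6$, so it is negligible by Lemma 3.1(c). This proves Theorem 4.1. ∎

## 5. Construction of extended states: Proof of Theorem 1.2

### 5.1. The event $\Omega$

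Take $u$ and $F$ from Theorem 4.1. Let $\Omega$ be the event that, for all $x$,
$$uHu(x)=\nabla^*F(x),\qquad|u(x)-1|\le\sqrt\kappa\,|x|^{-\delta},\qquad|F(x)|\le\sqrt\kappa\,|x|^{-1-2\delta}. \tag{5.1}$$
The identity holds almost surely. Since $\alpha>2\delta$ and $4\alpha=1+3\delta$, Markov's inequality and (3.1) give
$$\mathbb P(\Omega^c)\le C(d,\alpha,\ell)\sum_x\big(\sqrt\kappa\,|x|^{-\delta}\big)^\ell .$$
Fix $\ell>\max\{2p,d/\delta\}$. Then $\mathbb P(\Omega^c)\le\kappa^p$ for small $\kappa$. From now on $\omega\in\Omega$ is fixed, and the argument is deterministic.

### 5.2. Correcting the approximate solution

For any functions $u$ and $f$, we have the ground state identity
$$uH(uf)=\nabla^*(c\nabla f)+(uHu)f,\qquad c_i(x)=u(x)u(x+e_i). \tag{5.2}$$
Indeed, both $uH(uf)-(uHu)f$ and $\nabla^*(c\nabla f)$ take the value $\sum_{y\sim x}u(x)u(y)(f(x)-f(y))$ at $x$, where $y$ runs over the neighbors of $x$. Substituting $uHu=\nabla^*F$ and using the discrete product rule, we get
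$$uH(uf)=-\Delta f+\nabla^*J_f+F\cdot\nabla f, \tag{5.3}$$
where
$$(J_f)_i(x)=(c_i(x)-1)\nabla_if(x)+F_i(x)f(x+e_i).$$

For a vector field $J$, define
$$PJ(x)=\sum_{y,i}\big(G_0(x-y-e_i)-G_0(x-y)\big)J_i(y).$$
If this series converges absolutely, then $-\Delta PJ=\nabla^*J$. By (2.1),
$$|PJ(x)|\lesssim\sum_y|x-y|^{1-d}|J(y)|,\qquad|\nabla PJ(x)|\lesssim\sum_y|x-y|^{-d}|J(y)|. \tag{5.4}$$

Consider the linear map $\mathcal Tf=PJ_f+G_0*(F\cdot\nabla f)$ on the Banach space with norm
$$\|f\|_*=\sup_x|f(x)|+\sup_x|x|^{1+\delta}|\nabla f(x)|.$$
If $\|f\|_*\le1$, then (5.1) gives
$$|J_f(x)|\lesssim\sqrt\kappa\,|x|^{-1-2\delta},\qquad|F\cdot\nabla f(x)|\lesssim\sqrt\kappa\,|x|^{-2-2\delta}.$$
We apply (2.1), (5.4) and (2.3), bounding $|x-y|^{-d}$ by $|x-y|^{\delta-d}$. The result is
$$|\mathcal Tf(x)|\lesssim\sqrt\kappa\,|x|^{-2\delta},\qquad|\nabla\mathcal Tf(x)|\lesssim\sqrt\kappa\,|x|^{-1-\delta}.$$

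Thus $\mathcal T$ has norm at most $\frac12$ for small $\kappa$. The equation $f=1-\mathcal Tf$ has a solution with $\|f\|_*\le2$, and this solution satisfies $|f(x)-1|\lesssim\sqrt\kappa\,|x|^{-2\delta}$. Applying $-\Delta$ to the equation shows that the right side of (5.3) vanishes. Since $u>0$, the function $\zeta=uf$ solves $H\zeta=0$. It satisfies $|\zeta(x)-1|\lesssim\sqrt\kappa\,|x|^{-\delta}$. ∎

## 6. Green's function estimates: Proof of Theorem 1.1

For small $\kappa$ we have $\frac12\le\zeta\le2$. Use (5.2) with $\zeta$ in place of $u$, so that now $c_i(x)=\zeta(x)\zeta(x+e_i)$. Then
$$\zeta H(\zeta f)=\nabla^*(c\nabla f),\qquad|c_i(x)-1|\lesssim\sqrt\kappa\,|x|^{-\delta}. \tag{6.1}$$
For nonzero $f\in\ell^2$, this gives $\langle\zeta f,H\zeta f\rangle=\sum_{x,i}c_i(x)|\nabla_if(x)|^2>0$. Hence $H$ is nonnegative and injective on $\ell^2$.

Fix $y$. Consider $\mathcal Sf=P\big((c-1)\nabla f\big)$ on the Banach space with norm
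$$\|f\|_y=\sup_x|x-y|^{d-2}|f(x)|+\sup_x|x-y|^{d-1}|\nabla f(x)|.$$
Let $\|f\|_y\le1$. By (5.4) and (2.3),
$$|\mathcal Sf(x)|\lesssim\sqrt\kappa\sum_z|x-z|^{1-d}|z-y|^{1-d}\lesssim\sqrt\kappa\,|x-y|^{2-d}.$$
By (5.4) and (2.2) with $\theta=d-1$,
$$\begin{aligned}|\nabla\mathcal Sf(x)|&\lesssim\sqrt\kappa\sum_z|x-z|^{-d}|z|^{-\delta}|z-y|^{1-d}\\&\lesssim\sqrt\kappa\,|x-y|^{1-d}\sum_z\big(|x-z|^{-d}+|z-y|^{-d}\big)|z|^{-\delta}.\end{aligned}$$
The last sum is bounded uniformly in $x$ and $y$, by (2.2) with $\theta=0$. So $\mathcal S$ has norm $O(\sqrt\kappa)$, uniformly in $y$.

By (2.1), $\|G_0(\cdot-y)\|_y\lesssim1$. For small $\kappa$, the equation $f_y=G_0(\cdot-y)-\mathcal Sf_y$ therefore has a solution with
$$\|f_y-G_0(\cdot-y)\|_y\lesssim\sqrt\kappa .$$
Applying $-\Delta$ gives $\nabla^*(c\nabla f_y)=\mathbf 1_y$. By (6.1), the kernel
$$G(x,y)=\zeta(x)f_y(x)\zeta(y)$$
satisfies $HG(\cdot,y)=\mathbf 1_y$ and $|G(x,y)-G_0(x-y)|\lesssim\sqrt\kappa\,|x-y|^{2-d}$. Since $d\ge5$, we have $G(\cdot,y)\in\ell^2$. By injectivity, $G(\cdot,y)=H^{-1}\mathbf 1_y$. ∎

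## Appendix A. Computation of the mean

*Proof of Lemma 4.4.* Write $f\approx f'$ if $|f(x)-f'(x)|\lesssim v_x^4|x|^{-1}$. Since $v_x^2\le|x|^{-1/2}$, both $v^8$ and $v^6|x|^{-1/2}$ are $\approx0$.

We have $\mathbb E\psi_2=0$, because $\psi_1(y)$ is independent of $\omega_y$. Under $\omega\mapsto-\omega$, the field $\xi$ changes sign and $\psi_j$ is multiplied by $(-1)^j$. So the terms of odd order in $B$ have mean zero. Discarding the terms of order at least eight, we obtain
$$e\approx b-m+b\,\mathbb E\psi_1^2-\mathbb E(\xi\psi_2\psi_3). \tag{A.1}$$
We evaluate the four terms.

**First term.** By (4.2) and (2.7),
$$b\approx\mu v^4+(4\eta-4\sigma^2\mu+\tau-\mu\nu)v^6. \tag{A.2}$$

**Second term.** We use (4.2), (2.4), and (2.6) with $\beta=3d-6$ and $\theta=1$. They give
$$\sum_yg(x,y)^3a_y^2=\mu(v_x^2-2\sigma^2v_x^4)+O(v_x^2|x|^{-1}+v_x^6).$$
Hence
$$m\approx\mu v^4-4\sigma^2\mu v^6. \tag{A.3}$$

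**Third term.** In the same way, with $\beta=2d-4$ and $\theta=\frac12$,
$$\mathbb E\psi_1(x)^2=\sum_yg(x,y)^2a_y^2=\nu v_x^2+O(v_x^2|x|^{-1/2}).$$
Hence
$$b\,\mathbb E\psi_1^2\approx\mu\nu v^6. \tag{A.4}$$

**Fourth term.** Expanding the definitions gives
$$\mathbb E(\xi\psi_2\psi_3)(x)=\sum_{\substack{x_1,\dots,x_6\\x_3=x}}\ \prod_{i=1}^5g(x_i,x_{i+1})\ \mathbb E\prod_{i=1}^6\xi_{x_i}.$$
All terms are nonnegative, so the order of summation is immaterial. In a nonzero term, consecutive sites differ and each site occurs an even number of times. Four occurrences would force two of them to be consecutive. So there are three distinct sites, each occurring twice. The possible patterns are
$$121323,\qquad123123,\qquad123132,\qquad123213,\qquad123231 .$$

In each of the first four patterns, the product of the $g$'s is a triangle with exponents $(2,2,1)$. In the last, the exponents are $(3,1,1)$. Every pair of sites is joined by a factor $g$, so the condition that the sites be distinct holds automatically.

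Each pattern thus contributes $a_x^2\sum_{y,z}T(x,y,z)a_y^2a_z^2$, with $T$ as in Lemma 2.3. Since $a_y^2a_z^2=v_y^2v_z^2+O(v_y^6+v_z^6)$, that lemma gives
$$\mathbb E(\xi\psi_2\psi_3)\approx(4\eta+\tau)v^6. \tag{A.5}$$

Insert (A.2)–(A.5) into (A.1). The coefficient of $v^4$ is $\mu-\mu=0$. The coefficient of $v^6$ is
$$(4\eta-4\sigma^2\mu+\tau-\mu\nu)+4\sigma^2\mu+\mu\nu-(4\eta+\tau)=0 .$$
Hence $e\approx0$. ∎

## Appendix B. Proofs of the technical lemmas

*Proof of Lemma 2.1.* Let $s\le t$ be the numbers $|x-y|$ and $|y-z|$ in increasing order. The left side of (2.2) is at most $t^{-\theta}s^{\theta-\beta-\gamma}$, and $t\ge|x-z|/2$. This proves (2.2).

For (2.3), one of $|y|$ and $|x-y|$ is at least $|x|/2$. So the summand is at most a constant times $|x|^{-\beta}|y|^{-\gamma}+|x|^{-\gamma}|x-y|^{-\beta}$. We use this bound for $|y|\le2|x|$. For $|y|>2|x|$, the summand is $O(|y|^{-\beta-\gamma})$. Each region contributes $O(|x|^{d-\beta-\gamma})$. ∎

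*Proof of Lemma 2.2.* For (2.4), apply (2.2) with $z=0$ and $\theta=\gamma=k\alpha$, and sum over $y$.

For (2.5), apply (2.2) with $\gamma=2d-4$ and $\theta=\beta$. The sum is then at most a constant times
$$|x-z|^{-\beta}\sum_y\big(|x-y|^{4-2d}+|y-z|^{4-2d}\big)(v_y^k+v_z^k),$$
and (2.4) applies.

For (2.6), observe that
$$|v_y^k-v_x^k|\lesssim(v_x^k+v_y^k)\big(|x-y|/|x|\big)^\theta .$$
This is trivial if $|x-y|\ge|x|/2$, and follows from the mean value theorem otherwise. Now use (2.4) with exponent $\beta-\theta$. ∎

*Proof of Lemma 2.3.* Let $g_1,g_2,g_3$ denote $g(x,y)$, $g(y,z)$, $g(z,x)$. They are bounded, and $2g_ig_j\le g_i^2+g_j^2$. For both types of exponents it follows that
$$T\lesssim g_1^2g_2^2+g_2^2g_3^2+g_3^2g_1^2 .$$
By (2.5) with $k=0$ and the square summability of $g$,
$$\sum_zT\lesssim|x-y|^{4-2d},\qquad\sum_yT\lesssim|x-z|^{4-2d}.$$
So $[T]$ is finite, and the second estimate of the lemma follows from (2.4). The number $v_y^2v_z^2$ lies between $v_y^4$ and $v_z^4$, and therefore
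$$|v_y^2v_z^2-v_x^4|\le|v_y^4-v_x^4|+|v_z^4-v_x^4| .$$
The first estimate now follows from (2.6) with $\beta=2d-4$ and $\theta=\frac12$. ∎
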